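# Logarithmic stability for an elastic body with unknown nested inclusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a three-dimensional isotropic elastic body made of finitely many homogeneous layers, separated by disjoint closed Lipschitz surfaces. The number of the interfaces, their nesting, their shapes and all the Lamé moduli are unknown, and the materials satisfy no order relation. We prove that all these unknowns depend on the local Dirichlet-to-Neumann map with modulus of continuity $C|\log\epsilon|^{-\eta}$. There is one logarithm whatever the number of layers, although the usual layer stripping adds a logarithm at each interface. The main tool is a rigidity theorem. The error due to a slightly misplaced interface is, up to exponentially small terms, the effect of an approximate symmetry of the Lamé system, and so it can be carried to the next interface.

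## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be an elastic body containing finitely many inclusions. An inclusion may contain further inclusions, and each of the resulting layers is homogeneous and isotropic. If $\mathsf M$ is the piecewise constant elasticity tensor, the displacement satisfies
$$\operatorname{div}(\mathsf M\nabla u)=0\quad\text{in }\Omega .$$
We ask how stably the interfaces and the moduli are determined by displacements and tractions measured on a portion of $\partial\Omega$.

For one inclusion in a known background, uniqueness goes back to Isakov [Is] for conductors and to Ikehata, Nakamura and Tanuma [INT] for elastic bodies. Logarithmic stability was proved by Alessandrini and Di Cristo [AD] for conductors, where the logarithm cannot be avoided [DR]. Alessandrini, Di Cristo, Morassi and Rosset [ADMR] proved it for a $C^{1,\alpha}$ elastic inclusion of known material, and their paper is our starting point. It has been extended to known variable moduli [MR] and to time-harmonic waves [FMRS].

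If the interfaces are known and only the constants are unknown, the stability is Lipschitz [AV], [BFV], [BFMRV]. If both are unknown, uniqueness or reconstruction is available under various hypotheses [KV], [AHGS], [CHN], [Ga]. We know of no stability estimate in three dimensions for nested unknown interfaces of general shape, even for conductors.

The theorems on variable coefficients do not cover this case. Alessandrini's estimate [Al] needs smooth conductivities. Uniqueness for smooth Lamé moduli was obtained recently in [OA1], [DD1], and the logarithmic estimate of Diao and Durdiev [DD2] is for $C^{22}$ moduli. The estimate of Clop, Faraco and Ruiz [CFR] allows jumps, but it is scalar and planar.

The difficulty appears with two interfaces. A data error $\epsilon$ locates the outer one within $\delta=|\log\epsilon|^{-\eta}$. Replacing one candidate for this interface by the other changes the data by a power of $\delta$. The inner interface is then located only within $|\log\delta|^{-\eta}$, and $k$ nested interfaces lead to a $k$-fold logarithm.

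We prove that this loss is an artifact of the method. Theorem 3.1 gives a single logarithm for all the interfaces and all the moduli, with Lipschitz interfaces and local data. The proof is an induction on the layers, governed by a large parameter $N$ which is initially of order $|\log\epsilon|$.

i) For the part of the body not yet explored we keep an Alessandrini identity with two error terms. One has size $e^{-N}$. The other has size only $1/N$, but it is *local* and lies on the last interface crossed.

ii) We test the identity with exponential solutions. A Phragmén–Lindelöf argument shows that the local error comes from an operator which maps solutions to solutions and is local near an extreme point of the interface. Such an operator has almost polynomial coefficients, so it is local everywhere.

iii) This operator moves the local error to a neighbourhood of the next interfaces.

iv) Singular fields and energy inequalities locate these interfaces within a negative power of $N$.

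v) An estimate of unique continuation across a Lipschitz interface gives the identity of i) for each of the next inclusions, with $N$ replaced by a power of $N$.

Several ideas come from earlier work.

- The identity is that of [Al]. The propagation of smallness in two variables and the stopped path of Step iv) follow [AD], [ADMR], and the passage from local to global data follows [AK].
- Energy inequalities and divergence-free probes for non-ordered materials appear in [Ik].
- Step ii) is akin to the treatment of the linearized local Calderón problem in [DKSU], and uses a Green function of the type in [SU]. Lemma 8.2 is a quantitative form of the finite type property of the symmetries of the Laplacian [Ea].
- A local correspondence between the solutions of two media is also central to the announced solution of the smooth anisotropic Calderón problem [OA2]. We use no result of that work.
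- Step v) uses the duality between unique continuation and approximation, as in [RS]. For scalar equations and $C^2$ interfaces, propagation of smallness was obtained in [CW].

Sections 2 and 3 contain the hypotheses and the result, and Sections 4 and 5 the preliminary tools. In Section 6 we deduce the result from two auxiliary theorems. The first is proved in Section 7 and the second in Sections 8–10. Two technical lemmas are proved in Section 11.

## 2. Notation and a-priori information

### 2.1. Notation and definitions

The unit of length is the a-priori scale of the geometry. We write $x=(x',x_3)$, $B_r=B_r(0)$, and $d_H$ for the Hausdorff distance. For $E\subset\mathbb R^3$,
$$E^r=\{x:\operatorname{dist}(x,E)<r\},\qquad E[r]=\{x\in E:\operatorname{dist}(x,\partial E)>r\}.$$
Functions may be complex valued. Dot products and dualities are always bilinear. We put $\mathcal N=\{\zeta\in\mathbb C^3:\zeta\cdot\zeta=0\}$, and we denote by $T^m_xu$ the Taylor polynomial of degree $m$ of $u$ at $x$.

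For an elasticity tensor $\mathsf A$ we set $\langle L_{\mathsf A}u,v\rangle=\int\mathsf A\nabla u\cdot\nabla v$. An $H^1$ function with $L_{\mathsf A}u=0$ is called a *solution for* $\mathsf A$.

**Definition 2.1.** A bounded domain $E$ is *admissible* if $\partial E$ is connected and if, for each $P\in\partial E$, there are Cartesian coordinates with origin $P$ in which
$$E\cap B_1=\{x\in B_1:x_3>\varphi(x')\},\qquad\varphi(0)=0,\quad|\nabla\varphi|\le M_0 .$$

**Definition 2.2.** A *local form of range $r$* is a finite sum $\mathcal B=\sum_k\mathcal B_k$, where $\mathcal B_k$ is a bounded bilinear form on $L^2(B_r(x_k))\times L^2(B_r(x_k))$. The points $x_k$ are its *centres*, and $\sum_k\|\mathcal B_k\|$ is its *size*.

A form given only on closed subspaces, such as spaces of solutions, will be extended by orthogonal projection. This does not change its norm.

### 2.2. A-priori information

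i) *Domain.* $\Omega$ is admissible and $\operatorname{diam}\Omega\le M_1$. The measurements are taken on $\Sigma=\partial\Omega\cap B_1(P_0)$, where $P_0\in\partial\Omega$.

ii) *Inclusions.* $\mathcal D$ is a finite, possibly empty, family of admissible domains contained in $\Omega$. The boundaries of any two distinct members of $\mathcal D\cup\{\Omega\}$ are at distance at least $1$.

Any two members are therefore nested or disjoint. The *children* of $U\in\mathcal D\cup\{\Omega\}$ are the maximal members of $\mathcal D$ strictly contained in $U$. The *layer* of $U$ is $U$ minus the closures of its children.

iii) *Material.* In the layer of $U$ the tensor $\mathsf M$ equals a constant isotropic tensor $\mathsf C^U$. Thus $\mathsf C^UA=\lambda(\operatorname{tr}A)I+\mu(A+A^T)$, and we assume
$$\alpha_0\le\mu\le\overline\mu,\qquad\gamma_0\le2\mu+3\lambda,\qquad\lambda\le\overline\lambda .\tag{2.1}$$
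If $V$ is a child of $U$, then
$$|\mathsf C^U-\mathsf C^V|\ge\eta_0 .\tag{2.2}$$

The *a-priori data* are $M_0,M_1,\alpha_0,\gamma_0,\overline\mu,\overline\lambda,\eta_0$, where $\alpha_0,\gamma_0,\eta_0>0$. Unless otherwise stated, $C$ and $c$ denote large and small positive constants depending only on these data. They may change from line to line. All elasticity tensors below satisfy (2.1).

## 3. Formulation of the inverse problem and stability result

Let $u$ be the solution for $\mathsf M$ in $\Omega$ with trace $g$. The Dirichlet-to-Neumann map is defined by $\langle\Lambda g,v|_{\partial\Omega}\rangle=\int_\Omega\mathsf M\nabla u\cdot\nabla v$ for $v\in H^1(\Omega)$. Given two media, we put
$$\|\Lambda_1-\Lambda_2\|_\Sigma=\sup|\langle(\Lambda_1-\Lambda_2)g_1,g_2\rangle| ,$$
where $g_1,g_2$ range over the functions supported in $\Sigma$ with norm at most $1$ in $H^{1/2}(\partial\Omega)$.

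**Theorem 3.1.** *There are $\epsilon_0,C,\eta>0$, depending only on the a-priori data, with the following property. Let $\mathsf M_1,\mathsf M_2$ be two media in $\Omega$ as in Section 2.2, with families of inclusions $\mathcal D_1,\mathcal D_2$, and suppose that*
$$\|\Lambda_1-\Lambda_2\|_\Sigma\le\epsilon,\qquad0<\epsilon\le\epsilon_0 .$$
*Then there is a bijection $U_1\mapsto U_2$ of $\mathcal D_1\cup\{\Omega\}$ onto $\mathcal D_2\cup\{\Omega\}$ which preserves the nesting and satisfies*
$$d_H(\partial U_1,\partial U_2)+\big|\mathsf C_1^{U_1}-\mathsf C_2^{U_2}\big|\le C|\log\epsilon|^{-\eta}.\tag{3.1}$$
*Moreover, $\|\mathsf M_1-\mathsf M_2\|_{L^1(\Omega)}\le C|\log\epsilon|^{-\eta}$.*

**Remark 3.2.** We do not optimize $\eta$, and the value given by the proof decreases geometrically with the depth of the nesting. The separation of the interfaces is used throughout. We do not treat junctions or, unlike [ADMR], an inclusion touching $\partial\Omega$.

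## 4. Metric lemmas

Fix a ball $\mathbf B$ of radius $M_1+10$ centred at a point of $\Omega$, and a point $x_0\in\mathbf B$ at distance $5$ from $\Omega$. For a set $K$, put $\varrho_K(x)=\min\{1,\operatorname{dist}(x,K)\}$. Given $0<h\le1/2$, a path in $\mathbf B$ is called *$(h,b)$-free from $K$* if
$$\varrho_K\ge h\ \text{ along the path},\qquad\int\frac{ds}{\varrho_K}\le b\log\frac1h .$$

**Lemma 4.1.** *(i) Let $D\subset\Omega$ be a union of admissible domains at mutual distance at least $1$. If $x\in\Omega^1$ and $\operatorname{dist}(x,D)\ge t$, with $0<t\le1/2$, then $x$ is joined to $x_0$ by a path which is $(ct,C)$-free from $D$.*

*(ii) Let $U\subset\Omega$ be admissible and $d>0$. Any two points of $U$ whose distances from $\partial U$ lie in $[d,1/4]$ are joined in $U$ by a path of length at most $C$, along which this distance lies in $[c,1/3]$. Here $c,C$ depend also on $d$.*

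*Proof.* (i) If $x$ is close to $D$, take the coordinates of Definition 2.1 at a nearest boundary point and move in the direction $-e_3$ for a length $c$. At arclength $s$ the distance from $D$ is at least $c(t+s)$. The set $\mathbf B\setminus\overline D$ is a connected Lipschitz domain. Hence $(\mathbf B\setminus\overline D)[r]$ is connected for $r\le c$, by [ARRV, Proposition 5.5]. A chain of at most $C$ balls of radius $c$ completes the path.

(ii) Move each point towards a nearest boundary point until its depth is a small constant. Since $\partial U$ is connected, it can be crossed by a chain of at most $C$ small coordinate patches. In each patch follow a translate of the graph. ∎

**Lemma 4.2.** *Let $D_1,D_2$ be as in Lemma 4.1(i), with $d_H(\overline D_1,\overline D_2)\le\delta\le c$. Then their components can be paired so that each pair $V_1,V_2$ satisfies*
$$d_H(\overline V_1,\overline V_2)\le\delta,\qquad d_H(\partial V_1,\partial V_2)\le C\delta,\qquad V_1\triangle V_2\subset(\partial V_1)^{C\delta}.$$

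*Proof.* By connectedness and separation, each component of one set lies within distance $\delta$ of exactly one component of the other. This gives the pairing and the first bound.

Let $x\in\partial V_1$ and $t=\varrho_{\partial V_2}(x)$. If $x\notin V_2$, then $t\le\delta$. If $x\in V_2$, the exterior cone of $V_1$ at $x$ contains a point of $B_t(x)\subset V_2$ at distance at least $ct$ from $V_1$. Hence $t\le C\delta$. The second bound follows by symmetry, and the third follows from the first two. ∎

## 5. Solutions of the Lamé system

For $f\in H^{-1}$ supported in $2\mathbf B$, let $G_{\mathsf A}f$ be the solution of $L_{\mathsf A}u=f$ in $\mathbb R^3$ with $u\in L^6$ and $\nabla u\in L^2$. By Korn's inequality, $\|\nabla u\|_{L^2}+\|u\|_{L^2(2\mathbf B)}\le C\|f\|_{H^{-1}}$. The operator $G_{\mathsf A}$ is symmetric. Solutions for $\mathsf A$ satisfy Caccioppoli's inequality. They also satisfy Meyers' interior estimate, which bounds $\nabla u$ in $L^p$, for some $p>2$, by its $L^2$ norm on a ball twice as large [Gi, Chapter V].

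If $u$ is a solution with constant moduli, then
$$\operatorname{div}u\quad\text{and}\quad u+k\,x\operatorname{div}u\quad\text{are harmonic, where }k=\frac{\lambda+\mu}{2\mu}.\tag{5.1}$$
In particular, $u$ is biharmonic. The homogeneous Taylor terms $u_n$ at $x$ of a function biharmonic in $B_r(x)$ satisfy
$$\sup_{B_r(x)}|u_n|\le C^{n+1}r^{-3/2}\|u\|_{L^2(B_r(x))}.\tag{5.2}$$
Hence, for an absolute constant $c_0\in(0,1)$,
$$|u-T^m_xu|+r|\nabla(u-T^m_xu)|\le C2^{-m}r^{-3/2}\|u\|_{L^2(B_r(x))}\quad\text{in }B_{c_0r}(x).\tag{5.3}$$
The terms $u_n$ of a solution are solutions. Analyticity also gives the three spheres inequality
$$\|u\|_{L^2(B_r)}\le C\|u\|_{L^2(B_{r/4})}^{\theta}\|u\|_{L^2(B_{2r})}^{1-\theta},\qquad0<\theta<1 .$$

**Lemma 5.1.** *Let $K$ be closed. Let $G_1,G_2$ be the solution operators of two tensors which are constant outside $K$. They act either in $\mathbb R^3$, or in a bounded open set, with zero boundary values, whose complement is contained in $K$. Let $\mathcal I$ be a bilinear form on $H^1(2\mathbf B)$, of norm at most $A$, which vanishes if one of its arguments vanishes near $K$. Suppose that*
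$$|\mathcal I(G_1f,G_2g)|\le At\|f\|_{H^{-1}}\|g\|_{H^{-1}},\qquad0<t<1,$$
*for $f,g$ supported in $B_{h/4}(y)$. Let $f,g$ be supported instead in a set of points joined to $y$ by paths $(h,b)$-free from $K$. Then the same bound holds with $t$ replaced by $h^{-C}t^{h^C}$, where $C$ depends also on $b$.*

*Proof.* For fixed $g$ we have $\mathcal I(G_1f,G_2g)=\langle f,z\rangle$, where $z=G_1\mathcal I(\cdot,G_2g)$. This is a solution with constant moduli outside $K$, of norm at most $CA\|g\|_{H^{-1}}$. If $g$ is supported in $B_{h/4}(y)$, then $z$ is smaller by the factor $t$ on that ball. Each path is covered by a chain of $C\log(1/h)$ balls, with radii comparable to $\varrho_K$, to which the three spheres inequality applies. So the $C^1$ norm of $z$ is smaller by a factor $h^{-C}t^{h^C}$ on the ball of radius $h/4$ about the endpoint. This proves the claim for $f$. Now fix $f$ and argue in the same way for $g$. ∎

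We next introduce the singular fields. Let $y\in\mathbf B$ and $0<s<1/10$. Let $\psi$ be a standard radial mollifier, of integral $1$, supported in $B_{s/4}(y)$. Put
$$f^{(1)}=s^{3/2}\nabla\psi,\qquad f^{(2)}=s^{1/2}\psi\,e_1 .$$
Then $\|f^{(i)}\|_{H^{-1}}\le C$. For a constant tensor $\mathsf C$, the fields $w^{(i)}=G_{\mathsf C}f^{(i)}$ satisfy
$$(s+|x-y|)^{-1}|w^{(i)}|+|\nabla w^{(i)}|\le Cs^{1/2}(s+|x-y|)^{-2}.\tag{5.4}$$
Outside $B_{s/4}(y)$, with $\Theta=(4\pi|x-y|)^{-1}$, we have
$$w^{(1)}=\frac{s^{3/2}}{\lambda+2\mu}\nabla\Theta,\qquad\operatorname{div}w^{(2)}=\frac{s^{1/2}}{\lambda+2\mu}\partial_1\Theta .$$

Let $V$ be admissible, with $\operatorname{dist}(y,V)=s$. Then $V\cap B_{2s}(y)$ contains a ball of radius $cs$. In $V$ the matrix $\nabla w^{(1)}$ is symmetric and trace free, and
$$\int_{V\cap B_{2s}(y)}|\nabla w^{(1)}|^2\ge c,\qquad\int_{V\cap B_{2s}(y)}|\operatorname{div}w^{(2)}|^2\ge c .\tag{5.5}$$
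Consequently, for two constant tensors and $w_j^{(i)}=G_{\mathsf C_j}f^{(i)}$,
$$|\mathsf C_1-\mathsf C_2|\le C\sum_{i=1}^2\Big|\int_V(\mathsf C_1-\mathsf C_2)\nabla w_1^{(i)}\cdot\nabla w_2^{(i)}\Big| .\tag{5.6}$$
Indeed, the first integral is $\mu_1-\mu_2$ times a number at least $c$. The second is $\lambda_1-\lambda_2$ times such a number, plus $O(|\mu_1-\mu_2|)$.

The last tool is proved in Section 11.

**Lemma 5.2.** *There is $\alpha\in(0,1)$, depending only on the a-priori data, with the following property. Let $V$ be admissible, $y\in\partial V$, $M\ge C$ and $\rho=M\ell\le1/2$. Let $\mathsf A$ be constant in $B_\rho(y)\cap V$ and in $B_\rho(y)\setminus V$. Put $O=\{x\in B_\rho(y):\operatorname{dist}(x,V)>\ell\}$. Then every solution $z$ for $\mathsf A$ in $B_\rho(y)$ satisfies*
$$\|\nabla z\|_{L^2(B_{2\ell}(y))}\le C\|\nabla z\|_{L^2(O)}+Ce^{-cM^\alpha}\|\nabla z\|_{L^2(B_\rho(y))}.$$

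## 6. Proof of the main theorem

For a pair $U_j\in\mathcal D_j\cup\{\Omega\}$, $j=1,2$, we use the following notation.

- $\mathsf C_j$ is the tensor of the layer of $U_j$, and $D_j$ is the union of the children of $U_j$.
- $\mathsf A_j$ equals $\mathsf M_j$ in $U_j$ and $\mathsf C_j$ elsewhere. Thus $\mathsf A_j=\mathsf C_j$ outside $D_j$.
- $G_j=G_{\mathsf A_j}$, $U=U_1$ and $D=\overline{D_1\cup D_2}$.

**Definition 6.1.** The pair $(U_1,U_2)$ is *$N$-matched* if two conditions hold.

(a) The numbers $d_H(\overline U_1,\overline U_2)$, $d_H(\partial U_1,\partial U_2)$ and $|\mathsf C_1-\mathsf C_2|$ are at most $1/N$.

(b) There is a local form $\mathcal B$, with centres on $\partial U$, range $1/N$ and size at most $1/N$, such that
$$\Big|\int_U(\mathsf A_1-\mathsf A_2)\nabla u\cdot\nabla v-\mathcal B(u,v)\Big|\le e^{-N}\|u\|_{H^1(U^1)}\|v\|_{H^1(U^1)}\tag{6.1}$$
for all solutions $u$ for $\mathsf A_1$ and $v$ for $\mathsf A_2$ in $U^1$.

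The property is preserved when $N$ decreases. For large $N$ it implies $D\subset U[3/4]$.

**Theorem 6.2** (The outer layer). *Under the hypotheses of Theorem 3.1, the pair $(\Omega,\Omega)$ is $N$-matched with $N=c|\log\epsilon|$.*

**Theorem 6.3** (From one layer to the next). *There are $c_*>0$ and $N_0$, depending only on the a-priori data, with the following property. If $(U_1,U_2)$ is $N$-matched and $N\ge N_0$, then there is a bijection between the children of $U_1$ and those of $U_2$ such that each pair of corresponding children is $N^{c_*}$-matched.*

*Proof of Theorem 3.1.* The diameter of a child is smaller than that of its parent by at least $1$, so there are at most $M_1$ generations. Start from Theorem 6.2 and apply Theorem 6.3 to each generation in turn. This is allowed if $\epsilon_0$ is small. We obtain a bijection which preserves the nesting, and all of whose pairs are $(c|\log\epsilon|)^\eta$-matched, with $\eta=c_*^{\lceil M_1\rceil}$. This gives (3.1). There are at most $C$ inclusions, and $|U_1\triangle U_2|\le C|\log\epsilon|^{-\eta}$ for each pair. The $L^1$ bound follows. ∎

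## 7. Proof of Theorem 6.2

Let $\Omega^\sharp=\Omega\cup B_{1/2}(P_0)$. Let $G_j^\sharp$ be the solution operator for $\mathsf A_j$ in $H^1_0(\Omega^\sharp)$. If $f,g$ are supported in $\Omega^\sharp\setminus\overline\Omega$, then $u=G_1^\sharp f$ and $v=G_2^\sharp g$ are solutions in $\Omega$, and their traces are supported in $\Sigma$. By Alessandrini's identity,
$$\Big|\int_\Omega(\mathsf A_1-\mathsf A_2)\nabla u\cdot\nabla v\Big|=|\langle(\Lambda_1-\Lambda_2)u,v\rangle|\le C\epsilon\|f\|_{H^{-1}}\|g\|_{H^{-1}}.\tag{7.1}$$

Take $f=g=f^{(i)}$, with $\operatorname{dist}(y,\Omega)=s$ and $|y-P_0|\le Cs$. By (5.4), $u$ and $v$ differ from $w_1^{(i)}$ and $w_2^{(i)}$ by $O(s^{1/2})$ in $H^1(\Omega)$. So (5.4), (5.6) and (7.1) give $|\mathsf C_1-\mathsf C_2|\le C(\epsilon+s^{1/2})$. Letting $s\to0$, we get $|\mathsf C_1-\mathsf C_2|\le C\epsilon$.

Therefore (7.1) also holds for the form
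$$\mathcal I(u,v)=\int_D\big[(\mathsf A_1-\mathsf C_1)-(\mathsf A_2-\mathsf C_2)\big]\nabla u\cdot\nabla v .\tag{7.2}$$
Apply Lemma 5.1 with $K=D\cup(\mathbb R^3\setminus\Omega^\sharp)$ and $h=c$. The paths enter $\Omega$ through $P_0$ and continue as in Lemma 4.1(ii). We obtain
$$|\mathcal I(G_1^\sharp f,G_2^\sharp g)|\le C\epsilon^c\|f\|_{H^{-1}}\|g\|_{H^{-1}}$$
for $f,g$ supported in $\overline{\Omega[1/8]}\setminus\Omega[1/4]$.

Let $\chi$ be a cutoff equal to $1$ on $\Omega[1/4]$ and to $0$ outside $\Omega[1/8]$. If $u$ is any solution for $\mathsf A_1$ in $\Omega$, then $\chi u=G_1^\sharp f$ with $f$ of this kind. The same is true for $\mathsf A_2$. Thus (6.1) holds with $\mathcal B=0$ and with $C\epsilon^c$ in place of $e^{-N}$. ∎

## 8. Rigidity of the local error

In Sections 8–10 the pair $(U_1,U_2)$ is $N$-matched and $N$ is large.

**Theorem 8.1.** *There are an integer $m$, with $N^c\le m\le N$, and a linear map $\mathbf P$ with the following properties. It is defined on the space $\mathcal P$ of polynomial solutions for $\mathsf C_1$ of degree at most $m$, and its values are polynomial solutions for $\mathsf C_2$.*

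*(a) For $p\in\mathcal P$ and $x\in U^1$,*
$$|\mathbf Pp(x)-p(x)|\le\frac1m\sup_{B_{1/m}(x)}|p| .$$

*(b) There is a ball $B_*\subset U[c]\setminus U[1/4]$, of radius at least $c$, such that the following holds. Let $u$ be a solution for $\mathsf A_1$ with $\|u\|_{H^1(U^1)}\le1$. Then there are $p\in\mathcal P$ and a solution $\tilde u$ for $\mathsf A_2$ in $U[1/N]$, of $H^1$ norm at most $C$, such that*
$$|u-p|+|\tilde u-\mathbf Pp|\le e^{-cm}\quad\text{in }B_* .$$

We need the following lemma, proved in Section 11. Its constants are absolute.

**Lemma 8.2.** *(i) Let $q$ be a homogeneous polynomial of degree $k$ on $\mathbb C^3$. Suppose that $|q|\le1$ at the unit vectors of $\mathcal N$ lying within distance $r\le1$ of a given one. Then $|q|\le(C/r)^{2k}$ at all unit vectors of $\mathcal N$.*

*(ii) Let $R\ge C$. For $k\ge0$, let $b_k(x,\zeta)$ be holomorphic in $x$ near the closed unit ball of $\mathbb C^3$, and a homogeneous polynomial of degree $k$ in $\zeta$. Suppose that, for $|x|\le1$ and unit $\zeta\in\mathcal N$,*
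$$\Delta_xb_{k+1}+2\zeta\cdot\nabla_xb_k=0,\qquad|b_k|\le R^{-k}.$$
*Let $b_{j,k}$ be the Taylor term of $b_k$ of degree $j$ in $x$. Then $|b_{j,k}|\le4R^{-(j+k)/10}$ for the same $x,\zeta$, for all $k$ and all $j\le R^{1/2}$.*

*Proof of Theorem 8.1.* Choose coordinates such that $0\in\partial U$ and $U\subset\{x_3<0\}$. Then $D\subset\{x_3<-1/2\}$. Put
$$H=N^\gamma,\qquad J=\lfloor H^{1/2}\rfloor,\qquad K=H^{1/4},$$
where $\gamma>0$ is a sufficiently small absolute constant.

For $u\in H^1(U^1)$, define a distribution $F_u$, supported in $\overline{U^{1/N}}\subset\{x_3\le1/N\}$, by
$$\langle F_u,v\rangle=\int_U(\mathsf C_1-\mathsf C_2)\nabla u\cdot\nabla v-\mathcal B(u,v).$$
Since $\mathcal B$ has range $1/N$, for every $a\in\mathbb R^3$ with $|a|\le N$ we have
$$|\langle F_u,v\rangle|\le\frac CN(1+|a|)^2\|e^{-a\cdot x}u\|_{H^1(U^{1/N})}\|e^{a\cdot x}v\|_{H^1(U^{1/N})}.\tag{8.1}$$

An *exponential family* for $\mathsf C_j$ is a family $e_\zeta=q(x,\zeta)e^{\zeta\cdot x}$ such that $e_\zeta$ is a solution for $\mathsf C_j$ whenever $\zeta\in\mathcal N$. Here $q$ is a vector polynomial of degree at most $3$, with coefficients bounded by $C$.

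**Step 1.** *Let $e_\zeta$ and $\tilde e_\omega$ be exponential families for $\mathsf C_1$ and $\mathsf C_2$, and put $B=\langle F_{e_\zeta},\tilde e_\omega\rangle$. Suppose that $\zeta,\omega\in\mathcal N$, that $\operatorname{Re}(\zeta'+\omega')=0$, and that $\tau=\zeta_3+\omega_3$ satisfies $\operatorname{Re}\tau\ge0$. If $|\zeta|,|\omega|\le H$, then*
$$|B|\le CN^{-1/8}e^{-\operatorname{Re}\tau/32}.\tag{8.2}$$

For $|\zeta|\le N$, and with no restriction on $|\omega|$, (8.1) with $a=\operatorname{Re}\zeta$ gives
$$|B|\le CN^{-1}(1+|\zeta|+|\omega|)^{10}e^{\operatorname{Re}\tau/N}.\tag{8.3}$$
This proves (8.2) when $\operatorname{Re}\tau\le1$, so assume $\operatorname{Re}\tau>1$. After a rotation about the $x_3$-axis, $\zeta'+\omega'=(ir,0)$ with $0\le r\le2H$. Put $t=(\zeta_1-\omega_1)/(i\tau)$, so that $|t|\le2H$. Then
$$2\zeta=\big(i(r+\tau t),\,is,\,\tau+rt\big),\qquad2\omega=\big(i(r-\tau t),\,-is,\,\tau-rt\big),$$
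where $s^2=(\tau^2-r^2)(1-t^2)$. Conversely, these formulas define vectors of $\mathcal N$ for all complex $\tau$ and $t$.

Keep $r$ fixed. Let $g(\tau,t)$ be the larger of the two values of $\log(N^{1/8}|B|)$ corresponding to the two roots $s$. It is subharmonic in each variable, the branch points being removable. By (8.3),
$$|B|\le N^{-1/2},\ \text{ and so }g\le0,\quad\text{if }\operatorname{Re}\tau\ge0,\ \ |\tau|\le(4H)^2,\ \ |t|\le(4H+1)^2 .\tag{8.4}$$

Now let $t\in[-1,1]$ and $\tau\in[4H,(4H)^2]$. Then $s$ is real, $\zeta'$ and $\omega'$ are imaginary, and $\zeta_3,\omega_3\in[\tau/4,\tau]$. The $H^1$ norms of $e_\zeta$ and $\tilde e_\omega$ are therefore at most
$$H^Ce^{-\tau/8}\ \text{ on }D,\qquad H^C\ \text{ on }U^{1/N},\qquad H^Ce^\tau\ \text{ on }U^1 .$$
The function $u=e_\zeta+G_1\operatorname{div}((\mathsf A_1-\mathsf C_1)\nabla e_\zeta)$ is a solution for $\mathsf A_1$, and $\|u-e_\zeta\|_{H^1(U^1)}\le H^Ce^{-\tau/8}$. Define $v$ from $\tilde e_\omega$ and $\mathsf A_2$ in the same way.

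The expression inside the absolute value in (6.1) is $\langle F_u,v\rangle+\mathcal I(u,v)$, with $\mathcal I$ as in (7.2). Hence $|B|\le H^Ce^{-\tau/8}$. Taking the geometric mean with (8.4), we find
$$g(\tau,t)\le-\tau/16\qquad\text{for }t\in[-1,1],\ \ \tau\in[4H,(4H)^2].$$

Fix $t\in[-1,1]$ and consider $f(\tau)=g(\tau,t)+\operatorname{Re}\tau/16$ in the right half disc of radius $(4H)^2$. It is nonpositive on the diameter and on the segment $[4H,(4H)^2]$, and it is at most $H^2$ on the arc. Let $f_R$ be the maximum of $f^+$ on the half circle of radius $R$.

In each of the two quarter annuli $4H<|\tau|<(4H)^2$, consider a point with $|\tau|=8H$. There the inner arc has harmonic measure at most an absolute constant $\theta<1$, and the outer arc has harmonic measure at most $CH^{-2}$. The maximum principle gives
$$f_{4H}\le f_{8H}\le\theta f_{4H}+C .$$
Hence $g(\tau,t)\le C-\operatorname{Re}\tau/16$ for $|\tau|\le4H$, $\operatorname{Re}\tau\ge0$ and $t\in[-1,1]$.

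Finally, fix such a $\tau$ and let $\Gamma(t)=\log|t+\sqrt{t^2-1}|$ be the Green function of the complement of $[-1,1]$. Apply the maximum principle in the region $0<\Gamma<2\log(4H+1)$, where $g\le0$ by (8.4). For $|t|\le2H$ we have $\Gamma(t)\le\log(4H+1)$. Therefore $g\le C-\operatorname{Re}\tau/32$ there, which is (8.2).

**Step 2.** Let $d\le c_0/400$ be a small constant, to be fixed in Step 4, and put $y_0=de_3$. Define
$$Wu=z_u-T^J_{y_0}z_u,\qquad z_u=G_{\mathsf C_2}F_u .$$
The map $W$ is linear, and $L_{\mathsf C_2}Wu=F_u$.

*If $e_\zeta$ is an exponential family for $\mathsf C_1$, then*
$$\|e^{-\zeta\cdot x}We_\zeta\|_{L^2(B_{4d})}\le N^{-1/10}\quad\text{for }\zeta\in\mathcal N,\ \ |\zeta|\le K,\ \ |\operatorname{Re}\zeta'|\ge1 .\tag{8.5}$$

Write $F=F_{e_\zeta}$ and $\widehat F(\omega)=\langle F,e^{\omega\cdot x}\rangle\in\mathbb C^3$. By (8.1), $\|e^{-\zeta\cdot x}F\|_{H^{-1}}\le H^C/N$. The inverse of the symbol of $L_{\mathsf C_2}$ is $Q(\omega)/(\omega\cdot\omega)^2$, where
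$$Q(\omega)=-\frac1{\mu_2}\Big((\omega\cdot\omega)I-\frac{\lambda_2+\mu_2}{\lambda_2+2\mu_2}\,\omega\otimes\omega\Big).$$
The operator $Q(\partial)$ maps biharmonic fields to solutions for $\mathsf C_2$. So, for unit $a\in\mathbb C^3$, both $Q(\partial)(ae^{\omega\cdot x})$ and $Q(\partial)(ax_3e^{\omega\cdot x})$ are exponential families. It follows that (8.2) and (8.3) apply to $Q\widehat F$ and to $\partial_{\omega_3}(Q\widehat F)$.

For $\xi\in\mathbb R^2$ put $\omega'=-\zeta'+i\xi$, and let $\pm q$ be the roots of $q^2=-\omega'\cdot\omega'$. Choose $s(\xi)\in\{1,3,5\}$, measurably, at distance at least $1$ from both numbers $\operatorname{Re}(\zeta_3\pm q)$. Define
$$w^0(x)=\frac1{(2\pi)^3i}\int_{\mathbb R^2}\int_{\operatorname{Re}(\zeta_3+\omega_3)=s(\xi)}e^{-\omega\cdot x}\frac{Q(\omega)\widehat F(\omega)}{(\omega\cdot\omega)^2}\,d\omega_3\,d\xi .$$
On these lines $|\omega\cdot\omega|\ge1$, and the inverse symbol is bounded by $H^C(1+|\zeta+\omega|)^{-2}$. Plancherel's theorem, applied for each of the three values of $s$, gives
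$$L_{\mathsf C_2}w^0=F,\qquad\|e^{-\zeta\cdot x}w^0\|_{H^1(B_1)}\le H^C/N .$$

Let $r_\xi(x)$ be $(2\pi)^{-2}$ times the sum of the residues of the integrand at the poles to the right of the line. This is an entire solution for $\mathsf C_2$. For $x_3>1/N$ the line can be moved to $+\infty$, as one checks after mollifying $F$. Thus $w^0=-\int r_\xi\,d\xi$ in that half space. Put
$$w=w^0+\int_{|\xi|\le H/4}r_\xi\,d\xi .$$

For $q\ne0$, the residue at $\omega_3=q$ is
$$e^{-\omega\cdot x}\left(\frac{\partial_{\omega_3}(Q\widehat F)-x_3Q\widehat F}{4q^2}-\frac{Q\widehat F}{4q^3}\right),$$
and the same formula holds for $-q$. As a function of $\xi$,
$$|q|^2=|\omega_1+i\omega_2|\,|\omega_1-i\omega_2|=|\xi-\xi^+|\,|\xi-\xi^-| ,$$
where the points $\xi^\pm\in\mathbb R^2$ are at distance $2|\operatorname{Re}\zeta'|\ge2$ from each other. Hence $\int_{|\xi|\le H/4}(|q|^{-2}+|q|^{-3})\,d\xi\le CH^2$. Since $|e^{-(\zeta+\omega)\cdot x}|=e^{-x_3\operatorname{Re}\tau}$, the bound (8.2) gives
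$$\|e^{-\zeta\cdot x}w\|_{L^2(B_1\cap\{x_3>-1/32\})}\le H^CN^{-1/8}.\tag{8.6}$$

For $|\xi|>H/4$ there is just one pole to the right of the line, and at that pole $\operatorname{Re}\tau\ge|\xi|/2$ and $|q|\ge1$. In $B_{d/2}(y_0)$ we have $w=-\int_{|\xi|>H/4}r_\xi\,d\xi$. So (8.3) gives $|w|\le e^{-cH}$ in this ball.

The difference $z=z_{e_\zeta}-w$ is a solution for $\mathsf C_2$ in $B_{1/64}(y_0)$, of norm at most $e^{CK}$. Moreover,
$$We_\zeta-w=(z-T^J_{y_0}z)-T^J_{y_0}w .$$
By (5.2) and (5.3), this is at most $2^{-J}e^{CK}+C^Je^{-cH}$ in $B_{4d}$. Since $K\ll J\ll H$, (8.5) follows from (8.6).

**Step 3.** *Construction of $\mathbf P$ and proof of (a).*

Let $\kappa=\frac{\lambda_1+\mu_1}{2(\lambda_1+2\mu_1)}$. The Papkovich–Neuber formula
$$\mathcal S(\psi,\psi_0)=\psi-\kappa\nabla(x\cdot\psi+\psi_0)$$
maps harmonic functions $(\psi,\psi_0)$, with values in $\mathbb C^3\times\mathbb C$, to solutions for $\mathsf C_1$.

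Conversely, let $p$ be a polynomial solution which is homogeneous of degree $n$ about a point $y\in U^1$. Then $p=\mathcal S(\psi,\psi_0)$, with the harmonic potentials
$$\psi=p+\nabla\phi,\qquad\psi_0=\frac\phi\kappa-x\cdot\psi,\qquad\text{where }\phi=\frac{2\kappa}{1-2\kappa}\,\frac{|x-y|^2\operatorname{div}p}{4n+2}.$$
These potentials contain only terms of degree $n$ and $n+1$ about $y$. Expand them in zonal harmonics and use Laplace's integral for the Legendre polynomials. We find that $p$ is a superposition of the fields
$$\mathcal S\big(a\,(\zeta\cdot(x-y))^i\big),\qquad i\in\{n,n+1\},\quad a\in\mathbb C^4,\quad\zeta\in\mathcal N,\quad|a|=|\zeta|=1,\tag{8.7}$$
with respect to a measure of total variation at most $C^{n+1}\sup_{B_1(y)}|p|$.

Fix $a$ and take $e_\zeta=\mathcal S(ae^{\zeta\cdot x})$. The function $\beta(x,\zeta)=e^{-\zeta\cdot x}We_\zeta(x)$ is entire in $\zeta$. Write $\beta=\sum_k\beta_k$, with $\beta_k$ homogeneous of degree $k$ in $\zeta$. Comparing homogeneous terms gives
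$$W\mathcal S\big(a(\zeta\cdot(\,\cdot-y))^i\big)(x)=\sum_{k=0}^i\frac{i!}{(i-k)!}\,\beta_k(x,\zeta)\,(\zeta\cdot(x-y))^{i-k}.\tag{8.8}$$
Let $\zeta\in\mathcal N$ be a unit vector within distance $1/10$ of $(1,i,0)/\sqrt2$. Then (8.5) applies to all the vectors $Ke^{i\vartheta}\zeta$, $\vartheta\in\mathbb R$. Cauchy's formula and Lemma 8.2(i) therefore give, with an absolute constant $C$,
$$\|\beta_k(\cdot,\zeta)\|_{L^2(B_{4d})}\le(C/K)^k\quad\text{for all unit }\zeta\in\mathcal N .\tag{8.9}$$

By the interior cone property there is a ball $B_r(x_*)\subset U[r]\cap B_{2d}$ with $r=cd$. In this ball, $p+Wp$ is a solution for $\mathsf C_2$ whenever $p$ is an entire solution for $\mathsf C_1$. So $Wp$ is biharmonic there. By (5.1), with the constants $k_j$ of $\mathsf C_j$, the functions
$$\operatorname{div}Wp,\qquad Wp+k_2\,x\operatorname{div}Wp+(k_2-k_1)\,x\operatorname{div}p\tag{8.10}$$
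are harmonic in $B_r(x_*)$.

Take $p=e_\zeta$. Write any scalar component of (8.10) as $e^{\zeta\cdot x}b(x,\zeta)$, and expand $b=\sum_kb_k$ as above. For $\zeta\in\mathcal N$ we have $\Delta b_{k+1}+2\zeta\cdot\nabla b_k=0$. By (8.5) and interior estimates on balls of radius $1/K$, we have $|b|\le1/K$ in $B_{r/2}(x_*)$ for the vectors $\zeta$ allowed in (8.5). As before, it follows that
$$|b_k|\le K^{-1}(C/K)^k\quad\text{in }B_{r/2}(x_*),\ \text{ for all unit }\zeta\in\mathcal N .$$

We need this bound for complex $x$. The functions $E_i=\sum_{k\le i}b_k\,(\zeta\cdot x)^{i-k}/(i-k)!$ are harmonic and bounded by $C/K$. They extend, with the bound $C/K$, to a complex ball of radius $c$ about $x_*$. So do the functions
$$b_k=\sum_{i\le k}E_i\,\frac{(-\zeta\cdot x)^{k-i}}{(k-i)!}.$$
Apply the two constants theorem in each of the three variables. We get $|b_k|\le CK^{-1}K^{-ck}$ on a smaller complex ball, whose radius is still a constant.

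After a dilation, Lemma 8.2(ii) applies to a constant multiple of $Kb$, with $R=K^c$. The function $\beta$ is recovered from (8.10) by multiplying by $x$ and adding a polynomial of degree $2$ in $(x,\zeta)$ with coefficients $O(1/N)$.

Let $\beta_{j,k}$ be the Taylor term of $\beta_k$ of degree $j$ at $x_*$. We conclude that, for some $\sigma=K^{-c}$,
$$|\beta_{j,k}(x,\zeta)|\le\sigma^{1+j+k}\quad\text{for }x\in U^1,\ \text{ unit }\zeta\in\mathcal N,\ \ j\le1/\sigma,\ \ k\ge0 .\tag{8.11}$$

Define
$$m=\lfloor\sigma^{-1/4}\rfloor,\qquad\mathbf Pp=p+T^{2m+1}_{x_*}Wp\qquad(p\in\mathcal P).$$
Then $\mathbf Pp$ is a Taylor polynomial of $p+Wp$, and so it is a solution for $\mathsf C_2$.

Let $i\le m+1$ and $y\in U^1$. Insert $\beta_k=\sum_j\beta_{j,k}$ in (8.8), apply $T^{2m+1}_{x_*}$, and evaluate at $x=y$.

- The terms with $j\le m$ are not changed by the truncation. At $x=y$ only $k=i$ survives, and these terms contribute at most $2\,i!\,\sigma^{1+i}$.
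- The terms with $m<j\le2m+1$ contribute at most $C^m(m+1)!\,\sigma^{m+2}$.
- The terms with $j>2m+1$ disappear.

The total is at most $\sigma^{(i+1)/2}$. Now expand $p\in\mathcal P$ into homogeneous terms $p_n$ about $y$. By (8.7) and (5.2),
$$|\mathbf Pp(y)-p(y)|\le\sum_nC^{n+1}\sigma^{(n+1)/2}\sup_{B_1(y)}|p_n|\le C\sigma^{1/2}\sum_n(Cm\sigma^{1/2})^n\sup_{B_{1/m}(y)}|p| .$$
This proves (a).

**Step 4.** *Proof of (b).*

Let $g$ be the distribution $v\mapsto\int_U(\mathsf A_1-\mathsf A_2)\nabla u\cdot\nabla v-\mathcal B(u,v)$. Put $w=G_2g$ and $\tilde u=u+w$. Then $\tilde u$ is a solution for $\mathsf A_2$ in $U[1/N]$, of norm at most $C$. Moreover, $L_{\mathsf C_2}w=F_u$ in $\{x_3>-1/2\}$.

If $f$ is supported in $B_{1/2}(2e_3)$, then (6.1) gives
$$|\langle f,w\rangle|=|\langle g,G_2f\rangle|\le Ce^{-N}\|f\|_{H^{-1}} .$$
By the three spheres inequality in $\{x_3>1/N\}$, we get $|w|\le e^{-cN}$ in $B_{d/2}(y_0)$.

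Since $u$ is a solution for $\mathsf C_1$ in $B_{1/2}$, the polynomial $p=T^m_0u$ belongs to $\mathcal P$, and $\|u-p\|_{C^1(B_{5d})}\le C2^{-m}$. For $y=0$ and $i\le m+1$, (8.9) bounds the $L^2(B_{4d})$ norm of (8.8) by
$$\sum_{k\le i}(Ci/K)^k(4d)^{i-k}\le(8d)^i .$$
So (5.2) and (8.7) give $\|Wp\|_{L^2(B_{4d})}\le\sum_nC^{n+1}(8d)^n$, where $C$ does not depend on $d$. We now fix $d$ so that this series converges.

The function $Y=w-Wp$ has three properties.

- Its norm in $L^2(B_{4d})$ is at most $C$.
- $L_{\mathsf C_2}Y=F_{u-p}$, and this has norm at most $C2^{-m}$ in $H^{-1}(B_{4d})$.
- $|Y|\le e^{-cN}+C^m2^{-J}$ in $B_{c_0d/2}(y_0)$, by (5.3) and the definition of $W$.

Subtract from $Y$ the $H^1_0(B_{4d})$ solution with source $F_{u-p}$, and use the three spheres inequality. Since $J\gg m$, we obtain $\|Y\|_{L^2(B_{3d})}\le e^{-cm}$.

Hence the solution $\tilde u-(p+Wp)=(u-p)+Y$ is bounded by $e^{-cm}$ in $B_{r/2}(x_*)$. By (5.3), $|p+Wp-\mathbf Pp|\le C2^{-m}$ in $B_{c_0r}(x_*)$. Thus (b) holds with $B_*=B_{c_0r/2}(x_*)$. ∎

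## 9. Moving the local error

Let $m$ be as in Theorem 8.1. Put $\chi_h=\min\{1,(2-\operatorname{dist}(\cdot,D)/h)^+\}$. Let $Y_{h,b}$ be the set of points joined to $x_0$ by paths which are $(10h,b)$-free from $D$.

**Theorem 9.1.** *For each $b\ge1$ there is $c_1>0$, depending on $b$ and on the a-priori data, such that the following holds for $N$ large and $m^{-c_1}\le h\le1/100$. There is a local form $\mathcal T$, of range $h$ and size at most $m^{-1/2}$, whose centres are at distance between $h$ and $3h$ from $D$, such that*
$$\Big|\int\chi_h(\mathsf A_1-\mathsf A_2)\nabla u\cdot\nabla v-\mathcal T(u,v)\Big|\le e^{-\sqrt m}\|f\|_{H^{-1}}\|g\|_{H^{-1}}\tag{9.1}$$
*whenever $u=G_1f$ and $v=G_2g$, with $f,g$ supported in $Y_{h,b}$.*

*Proof.* We first make $\mathbf P$ act on solutions which are not polynomials. Let $Z=\{x\in\overline U:\operatorname{dist}(x,D)\ge h\}$ and $s=c_0h/100$. Take a maximal $s$-separated set $\{x_k\}\subset Z$. Take also smooth functions $\varphi_k$, supported in $B_{2s}(x_k)$, with sum $1$ near $Z$ and $|\nabla^i\varphi_k|\le Cs^{-i}$ for $i\le2$.

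Given $u$, project it orthogonally in $L^2(B_{h/4}(x_k))$ onto the solutions for $\mathsf C_1$. Let $p_k$ be the Taylor polynomial of degree $m$ of this projection at $x_k$, and put
$$Pu=\sum_k\varphi_k\,\mathbf Pp_k .$$

Let $x\in Z$, and let $u$ be a solution for $\mathsf C_1$ in $B_{h/2}(x)$, of $L^2$ norm at most $1$. By (5.3), the polynomials $p_k$ which contribute at $x$ differ from $u$ by at most $h^{-C}2^{-m}$ in $B_{10s}(x)$. Apply Theorem 8.1(a) to the $p_k$ and to their differences, and use interior estimates for biharmonic functions. At $x$ we obtain
$$|L_{\mathsf C_2}Pu|\le h^{-C}2^{-m},\qquad|Pu-u|+|\nabla(Pu-u)|\le h^{-C}/m .\tag{9.2}$$

For a Lipschitz cutoff $\chi$ equal to $1$ near $D$, define
$$\Phi_\chi(w,v)=\int\mathsf C_2\nabla w\cdot(v\otimes\nabla\chi)-\mathsf C_2\nabla v\cdot(w\otimes\nabla\chi).$$
If $v$ is a solution for $\mathsf A_2$ near $\operatorname{supp}\chi$, then $\Phi_\chi(w,v)=\langle L_{\mathsf A_2}w,\chi v\rangle$. If also $u$ is a solution for $\mathsf A_1$ there, it follows that
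$$\int\chi_h(\mathsf A_1-\mathsf A_2)\nabla u\cdot\nabla v=\mathcal T(u,v)-\Phi_{\chi_h}(Pu,v),\tag{9.3}$$
where
$$\mathcal T(u,v)=\Phi_{\chi_h}(Pu-u,v)-\int(\mathsf C_1-\mathsf C_2)\nabla u\cdot(v\otimes\nabla\chi_h).$$
Split $\mathcal T$ by means of the $\varphi_k$, and restrict each piece to solutions in $B_h(x_k)$. By (9.2), we get a local form of size at most $h^{-C}/m\le m^{-1/2}$, provided $c_1$ is small.

It remains to bound the last term in (9.3). First let $u,v$ be solutions in $U^1$, of norm at most $1$, and take $p$ and $\tilde u$ from Theorem 8.1(b). Applying Theorem 8.1(a) to $p_k-p$, we see that $|Pu-\tilde u|\le e^{-cm}$ on the ball concentric with $B_*$ of half its radius.

In $U[c]\setminus U[1/2]$, the function $Pu-\tilde u$ is bounded in $L^2$, and by (9.2) it solves the system for $\mathsf C_2$ with a source of size $h^{-C}2^{-m}$. Subtract the potential of this source and use the three spheres inequality along the paths of Lemma 4.1(ii). We obtain
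$$\|Pu-\tilde u\|_{H^1(U[1/8]\setminus U[1/4])}\le e^{-cm}.$$

Let $\chi$ equal $1$ on $U[1/4]$ and $0$ outside $U[1/8]$. Since $\Phi_\chi(\tilde u,v)=0$, we have $|\Phi_\chi(Pu,v)|\le e^{-cm}$. Moreover,
$$\Phi_\chi(Pu,v)-\Phi_{\chi_h}(Pu,v)=\int(\chi-\chi_h)\,v\cdot L_{\mathsf C_2}Pu .$$
So (9.2) gives $|\Phi_{\chi_h}(Pu,v)|\le e^{-cm}$.

This applies to $u=G_1f$ and $v=G_2g$ when $f,g$ are supported near $x_0$. The form $\Phi_{\chi_h}(P\,\cdot\,,\cdot)$ has norm at most $h^{-C}$ and depends only on the restrictions of its arguments to $D^{4h}$. Apply Lemma 5.1 with $K=\overline{D^{4h}}$. For sources in $Y_{h,b}$ we get the bound $h^{-C}\exp(-cmh^C)$, which is at most $e^{-\sqrt m}$ if $c_1$ is small. ∎

## 10. Proof of Theorem 6.3

If $D$ is empty there is nothing to prove.

**Step 1.** *Both $D_1$ and $D_2$ are nonempty, and $d_H(\overline D_1,\overline D_2)\le\delta$, where $\delta=m^{-c_2}$ for some constant $c_2>0$.*

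Suppose instead that some $x\in\overline D_1$ has $\operatorname{dist}(x,D_2)\ge\delta$. The other case is symmetric. Let $\vartheta<1/10$ be a small constant, to be chosen below. By Lemma 4.1(i), there is a path from $x_0$ to $x$ which is $(c\delta,C)$-free from $D_2$. Stop it at the first point $y$ where
$$s:=\operatorname{dist}(y,D_1)=\vartheta\,\varrho_{D_2}(y).$$
Up to this point $\varrho_D\ge\vartheta\varrho_{D_2}$. Hence $\overline{B_{s/4}(y)}\subset Y_{h,b}$, with $h=c\vartheta\delta$ and $b=C/\vartheta$. We take $c_2=c_1/2$, where $c_1$ corresponds to this $b$.

Let $f=f^{(i)}$ and $w=G_{\mathsf C_1}f$. We have $\mathsf A_1-\mathsf A_2=O(1/N)$ where $\chi_h\ne1$. So Theorem 9.1 gives
$$\langle f,(G_2-G_1)f\rangle=\int(\mathsf A_1-\mathsf A_2)\nabla G_1f\cdot\nabla G_2f=O(m^{-1/2}).$$
Since $\operatorname{dist}(y,D_2)\ge s/\vartheta$, the bound (5.4) gives
$$\langle f,(G_2-G_{\mathsf C_1})f\rangle=\int(\mathsf C_1-\mathsf A_2)\nabla w\cdot\nabla G_2f=O(N^{-1}+\vartheta^{1/2}).$$
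Thus $X=\langle f,(G_{\mathsf C_1}-G_1)f\rangle$ satisfies $|X|\le C\vartheta^{1/2}$ for large $N$. Here and in the rest of this step, $C$ does not depend on $\vartheta$.

Let $e$ be the symmetric part of $\nabla w$. Test the principle of minimum energy with $w$, and that of minimum complementary energy with the stress $\mathsf C_1e$. We obtain
$$\int(\mathsf C_1-\mathsf C_1\mathsf A_1^{-1}\mathsf C_1)e\cdot e\le X\le\int(\mathsf A_1-\mathsf C_1)e\cdot e .$$
By (5.4), the complement of $B_{1/2}(y)$ contributes $O(s)=O(\vartheta)$. The ball $B_{1/2}(y)$ meets only one child $V$ of $U_1$, and it meets no child of $V$.

Let $\mu,\mu'$ be the shear moduli of the layers of $U_1$ and $V$, and let $\beta,\beta'$ be their bulk moduli $\lambda+2\mu/3$. Let $I_1$ and $I_2$ be the integrals over $V\cap B_{1/2}(y)$ of the squares of the trace-free part of $e$ and of its trace. Then
$$2\frac\mu{\mu'}(\mu'-\mu)I_1+\frac\beta{\beta'}(\beta'-\beta)I_2-C\vartheta\le X\le2(\mu'-\mu)I_1+(\beta'-\beta)I_2+C\vartheta .$$
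For $f^{(1)}$ we have $I_2=0$ and $I_1\ge c$, by (5.5). Hence $|\mu'-\mu|\le C\vartheta^{1/2}$. For $f^{(2)}$ we have $I_1\le C$ and $I_2\ge c$. Hence $|\beta'-\beta|\le C\vartheta^{1/2}$. For a suitably small $\vartheta$ this contradicts (2.2), and Step 1 is proved.

Lemma 4.2 now pairs the children. Fix a pair $V_1,V_2$, and let $\mathsf C_j'$ be the tensor of the layer of $V_j$. Let $\mathsf B_j$ equal $\mathsf A_j$ in $V_j$ and $\mathsf C_j'$ elsewhere. These are the tensors which occur in Definition 6.1 for the pair $(V_1,V_2)$. Put
$$\ell=\delta^{c_3},\qquad M=\ell^{-1/100},\qquad\rho=M\ell ,$$
where the constant $c_3>0$ will be taken sufficiently small.

**Step 2.** *Continuation of solutions across $\partial V_j$.*

We omit the index $j$ in this step. Let $\{y_k\}$ be a maximal $\ell$-separated subset of $\partial V$, and let $O_k$ be the set given by Lemma 5.2 at $y_k$. By that lemma and Hilbert space duality, each matrix field $F_k\in L^2(B_{2\ell}(y_k))$ determines fields $F_k'\in L^2(O_k)$ and $F_k''\in L^2(B_\rho(y_k))$, depending linearly on $F_k$, such that
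$$\|F_k'\|\le C\|F_k\|,\qquad\|F_k''\|\le Ce^{-cM^\alpha}\|F_k\|,\qquad\int(F_k-F_k'-F_k'')\cdot\nabla z=0$$
for all solutions $z$ for $\mathsf A$ in $B_\rho(y_k)$.

Let $w_k\in H^1_0(B_\rho(y_k))$ solve $L_{\mathsf A}w_k=-\operatorname{div}(F_k-F_k'-F_k'')$. Every $H^1$ function on this ball is the sum of an $H^1_0$ function and a solution $z$. Both sides of the weak equation vanish on such a $z$. Hence $w_k$, extended by zero, satisfies the same equation in all of $\mathbb R^3$.

Given $u$, let $F$ equal $(\mathsf C-\mathsf C')\nabla u$ in $V^\ell\setminus V$ and zero elsewhere. Split $F=\sum_kF_k$ by a fixed partition of $V^\ell\setminus V$ into sets contained in the balls $B_{2\ell}(y_k)$. Let $\varphi$ be a cutoff equal to $1$ on $V^\ell$ and to $0$ outside $V^{2\ell}$. Define
$$Eu=\varphi u-\sum_kw_k,\qquad F''=\sum_kF_k'' .$$
The function $Eu$ vanishes outside $V^\rho$ and equals $u$ in $V[\rho]$. At most $CM^3$ of the balls $B_\rho(y_k)$ overlap at any point. So, for every ball $S$,
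$$\|Eu-\varphi u\|_{H^1(S)}+e^{cM^\alpha}\|F''\|_{L^2(S)}\le CM^2\|\nabla u\|_{L^2(S^{3\rho}\cap V^\ell)}.\tag{10.1}$$
Also, $Eu$ on $S$ depends only on $u$ on $S^{3\rho}$.

Wherever $u$ is a solution for $\mathsf B$, we have $L_{\mathsf A}u=-\operatorname{div}F$ in $V^\ell$, and therefore
$$L_{\mathsf A}Eu=-\operatorname{div}F''\quad\text{in }V^\ell .\tag{10.2}$$
If $u$ is a solution in all of $V^{2\ell}$, it follows that
$$Eu=G_{\mathsf A}f-G_{\mathsf A}\operatorname{div}F'',\tag{10.3}$$
where $f$ is supported in $\{\ell\le\operatorname{dist}(\cdot,V)\le\rho\}$ and $\|f\|_{H^{-1}}\le\ell^{-C}\|u\|_{H^1(V^{2\ell})}$.

**Step 3.** *The new local error.*

Since $\delta\ll\ell$, Lemma 4.1(i) shows that the sources $f$ in (10.3) are supported in $Y_{h,b}$, with $h=c\ell$ and $b=C$, for both $j=1,2$. For small $c_3$, Theorem 9.1 applies with these values. Define
$$\mathcal R(u,v)=\int_{V_1}(\mathsf B_1-\mathsf B_2)\nabla u\cdot\nabla v-\int\chi_h(\mathsf A_1-\mathsf A_2)\nabla E_1u\cdot\nabla E_2v+\mathcal T(E_1u,E_2v).$$
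Let $u,v$ be solutions for $\mathsf B_1,\mathsf B_2$ in $V_1^{20\rho}$, and let $\|\cdot\|$ be the $H^1$ norm on this set. By (9.1), (10.1) and (10.3),
$$\Big|\int_{V_1}(\mathsf B_1-\mathsf B_2)\nabla u\cdot\nabla v-\mathcal R(u,v)\Big|\le\ell^{-C}e^{-cM^\alpha}\|u\|\,\|v\| .\tag{10.4}$$

The two integrands in $\mathcal R$ cancel outside the strip $(\partial V_1)^{2\rho}$. The terms of $\mathcal T$ whose centres lie outside this strip vanish. Take a maximal $\rho$-separated set $\{z_i\}\subset\partial V_1$, and divide the strip into pieces contained in the balls $B_{3\rho}(z_i)$. Then $\mathcal R=\sum_i\mathcal R_i$, where $\mathcal R_i$ depends only on $u$ and $v$ in $S_i=B_{10\rho}(z_i)$.

We claim that, if $u,v$ are solutions for $\mathsf C_1',\mathsf C_2'$ in $S_i$, then
$$|\mathcal R_i(u,v)|\le CM^4|\mathsf C_1'-\mathsf C_2'|\,\|\nabla u\|_{L^2(S_i)}\|\nabla v\|_{L^2(S_i)}+\ell^{10}\|u\|_{H^1(S_i)}\|v\|_{H^1(S_i)}.\tag{10.5}$$
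In the strip, $\mathsf B_1-\mathsf B_2=\mathsf C_1'-\mathsf C_2'$, and both cutoffs of Step 2 equal $1$ where $\chi_h\ne0$. The contributions are as follows.

- The first integral, and the part of the second over $V_1\cap V_2$, give the first term of (10.5), by (10.1).
- Outside $V_1\cup V_2$ we have $|\mathsf A_1-\mathsf A_2|\le1/N$. This part and the terms of $\mathcal T$ contribute a factor $\ell^{-C}m^{-1/2}$.
- The set $V_1\triangle V_2$ has measure at most $C\delta$ and lies within $C\delta$ of $\partial V_1$. By (10.2), on each ball of radius $\ell/2$ centred on $\partial V_1$, the function $E_1u$ is a solution for $\mathsf A_1$ plus an $H^1_0$ function controlled by $F''$. By Meyers' estimate and Hölder's inequality, this part contributes a factor $\ell^{-C}(\delta^c+e^{-cM^\alpha})$.

For small $c_3$ the last two factors add up to at most $\ell^{10}$. This proves (10.5).

**Step 4.** *The moduli, and conclusion.*

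Choose $y$ with $\operatorname{dist}(y,V_1)=s:=\rho^{1/2}$. For $f=f^{(1)}$ or $f^{(2)}$, put
$$u=G_{\mathsf B_1}f,\qquad v=G_{\mathsf B_2}f,\qquad w_j=G_{\mathsf C_j'}f .$$
Since $\mathsf B_j=\mathsf C_j'$ in $B_{1/2}(y)$, the bound (5.4) shows that $\nabla u-\nabla w_1$ and $\nabla v-\nabla w_2$ are $O(s^{1/2})$ in $L^2$. The same bound gives $\int_{\bigcup S_i}|\nabla w_j|^2\le C\rho/s=Cs$.

The balls $S_i$ have bounded overlap. So (10.5) gives $|\mathcal R(u,v)|\le CM^4s$. By (10.4),
$$\Big|\int_{V_1}(\mathsf C_1'-\mathsf C_2')\nabla w_1\cdot\nabla w_2\Big|\le C(s^{1/2}+M^4s).$$
Since $s=\ell^{0.495}$, we conclude from (5.6) that $|\mathsf C_1'-\mathsf C_2'|\le\ell^{1/5}$.

Put $N'=M^{\alpha/2}$, and restrict $\mathcal R_i$ to solutions in $B_{1/N'}(z_i)$. For such solutions,
$$\|u\|_{H^1(S_i)}\le C\rho^{3/2}N'^{\,5/2}\|u\|_{L^2(B_{1/N'}(z_i))}.$$
There are at most $C\rho^{-3}$ indices $i$. By (10.5), $\mathcal R$ is thus given by a local form with centres on $\partial V_1$, range $1/N'$, and size at most
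$$CN'^{\,5}M^4\ell^{1/5}\le C\ell^{0.11}\le1/N' .$$
The constant in (10.4) is at most $e^{-N'}$. Condition (a) of Definition 6.1 holds by Lemma 4.2 and the bound on $|\mathsf C_1'-\mathsf C_2'|$. Hence $(V_1,V_2)$ is $N'$-matched.

Finally, $N'$ is a fixed positive power of $m$, and $m\ge N^c$. ∎

## 11. Technical lemmas, proofs

*Proof of Lemma 5.2.* Rescale so that $\ell=1$ and $y=0$, and write $V=\{x_3>\varphi(x')\}$ in $B_M$. Put
$$L=M_0+1,\qquad t(x)=(x_3-\varphi(x'))^+,\qquad n(x)=\|\nabla z\|_{L^2(B_1(x))}.$$
We use two local estimates. Both hold whenever the balls involved lie in $B_M$.

(A) *For $T\ge3L$ and $\kappa>0$, put $K=T+7L$. If $t(x)\le T$, then*
$$n(x)\le\kappa\|\nabla z\|_{L^2(B_K(x))}+C_{T,\kappa}\|\nabla z\|_{L^2(O\cap B_K(x))}.$$

If $x_3-\varphi(x')<-T$, then $B_1(x)\subset O$ and the claim is clear. Otherwise suppose that it fails, and translate $x$ to the origin. We get a sequence of graphs, tensors and solutions with
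$$\|\nabla z\|_{L^2(B_K)}=1,\qquad n(0)\ge\kappa,\qquad\|\nabla z\|_{L^2(O\cap B_K)}\to0 .$$
Along a subsequence the graphs converge uniformly and the tensors converge almost everywhere. By Caccioppoli's inequality and Rellich's theorem, the gradients converge in $L^2_{\rm loc}$.

Consider the limit solution in the cylinder $|x'|<2$, $|x_3|<T+4L$. Its gradient vanishes near the bottom. By analyticity, it vanishes in the whole connected region below the graph. The limit is then a solution, in the whole cylinder, for the constant tensor of the upper region. By analyticity again, its gradient vanishes identically. This contradicts $n(0)\ge\kappa$.

(B) *There are $K_1$ and $\theta\in(0,1)$, depending only on the a-priori data, with the following property. Let $0<s<1/10$ and $t=t(x)\ge C$, and put $Q=V\cap B_{K_1t}(x)$. Then*
$$n(x)\le C_s\,t^{-3/2}\|\nabla z\|^\theta_{L^2(Q\cap\{t(\cdot)<st\})}\|\nabla z\|^{1-\theta}_{L^2(Q)}.$$

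We use the Hölder stability of the Cauchy problem [ARRV, Theorem 1.7] in the following form. Let a harmonic function in a Lipschitz domain have $H^1$ norm at most $E$, and Cauchy data of norm at most $\varepsilon$ in $H^{1/2}\times H^{-1/2}$ on an open boundary portion. Then it is bounded by $C\varepsilon^\theta E^{1-\theta}$ on interior balls, where $C$ and $\theta$ depend only on the geometry.

Dilate so that $t=1$, and take the domain
$$\{\xi:\ |\xi'-x'|<1,\ \ s/2<\xi_3-\varphi(\xi')<2\},$$
with Cauchy data on its lower face. Its Lipschitz character does not depend on $s$. Apply the estimate to the harmonic functions (5.1) formed from each solution $\partial_iz$, with the origin at $x$. By interior estimates, $\varepsilon$ and $E$ are bounded by $C_s$ times the two norms in (B). This proves (B).

Now put $K_2=2+LK_1$, and choose in this order $\alpha\in(0,1)$, $s$ and $A$ so that
$$(1-\theta)K_2^\alpha\le1-\frac\theta2,\qquad(2s)^\alpha\le\frac14,\qquad\frac{A\theta}4\ge K_2^\alpha+1 .$$
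Define
$$\psi(x)=A(1+t(x))^\alpha+(1+|x|)^\alpha .$$
Let $n^*$ be the maximum of $ne^{-\psi}$ on $\overline{B_{M-1}}$, attained at $x^*$. The left side of the inequality in the lemma is at most $Cn^*$. So it suffices to bound $n^*$, and we may assume $n^*>0$.

If $|x^*|\ge cM$, then $n^*\le e^{-(cM)^\alpha}\|\nabla z\|_{L^2(B_M)}$, as required. Otherwise, since $t(x^*)\le L|x^*|$, the balls in (A) and (B) at $x^*$ lie in $B_{M-2}$, provided $c$ is small and $M$ is large.

Suppose that $t=t(x^*)>T$, where $T\ge1/s$ is a large constant. Cover the two sets in (B) by $Ct^3$ unit balls centred in them, and use $n\le n^*e^\psi$. We find
$$n(x^*)\le C_s\,n(x^*)\exp\Big(t^\alpha\big[A\big(\theta(2s)^\alpha+(1-\theta)K_2^\alpha-1\big)+K_2^\alpha\big]\Big)\le C_se^{-T^\alpha}n(x^*).$$
This is impossible once $T$ is fixed large enough.

Hence $t(x^*)\le T$. Since $\psi$ is Lipschitz, the maximality of $x^*$ gives $\|\nabla z\|_{L^2(B_K(x^*))}\le Cn(x^*)$. Applying (A) with $\kappa=1/(2C)$, we obtain $n^*\le n(x^*)\le C\|\nabla z\|_{L^2(O)}$. ∎

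*Proof of Lemma 8.2.* (i) After a rotation, the given vector is $(1,i,0)/\sqrt2$. The vectors
$$\zeta(t)=(1-t^2,\ i(1+t^2),\ 2t),\qquad t\in\mathbb C,$$
have norm $\sqrt2(1+|t|^2)$ and represent all the directions of $\mathcal N$ but one. The polynomial $q(\zeta(t))$ has degree at most $2k$ and is bounded by $C^k$ for $|t|\le cr$. So it is bounded by $(C(1+|t|)/r)^{2k}$ for all $t$, and (i) follows by homogeneity and continuity.

(ii) Comparing homogeneous terms gives $2\zeta\cdot\nabla b_{j,k}=-\Delta b_{j+1,k+1}$. By Taylor's formula, for $\zeta\in\mathcal N$,
$$b_{j,k}(x+s\zeta,\zeta)=\sum_{l=0}^j\frac{s^l}{l!}\Big(-\frac\Delta2\Big)^lb_{j+l,k+l}(x,\zeta).\tag{11.1}$$

Put $S=R^{1/9}$. Say that the bound $(y,r,A,E,n)$ holds if $|b_{j,k}(x,\zeta)|\le AE^{-k}$ for all complex $x$ with $|x-y|\le r$, all unit $\zeta\in\mathcal N$, all $k$ and all $j\le n$. We claim that, if $\nu\in\mathcal N$, $|\nu|\le S$, $1/4\le r\le1$ and $E\ge CSn$, then
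$$(y,\ r,\ A,\ E,\ 2n)\quad\Longrightarrow\quad\big(y+\nu,\ r/4,\ 2A,\ E/(CS^2),\ n\big).\tag{11.2}$$

We may assume $\nu\ne0$. Let $|x-y-\nu|\le r/4$, and let $\zeta\in\mathcal N$ be a unit vector within distance $r/(4S)$ of $\nu/|\nu|$. Then $x=\tilde x+|\nu|\zeta$, with $|\tilde x-y|\le r/2$. Use (11.1) at $\tilde x$. By Cauchy's estimates, its $l$-th term is at most
$$AE^{-k}(CSl/E)^l\le AE^{-k}2^{-l}.$$
So $|b_{j,k}(x,\zeta)|\le2AE^{-k}$ for these $\zeta$. Part (i) extends the bound to all unit $\zeta\in\mathcal N$, at the cost of a factor $(CS^2)^k$. This proves (11.2).

Every $x\in\mathbb C^3$ is a sum of two vectors of $\mathcal N$ of norm at most $|x|$. Indeed, let $e$ be a real unit vector orthogonal to $\operatorname{Re}x$ and $\operatorname{Im}x$, and take $\frac12\big(x\pm\sqrt{-x\cdot x}\;e\big)$.

By Cauchy's formula, the hypothesis gives the bound $(0,1,1,R,4R^{1/2})$. Applying (11.2) twice, we obtain
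$$|b_{j,k}(x,\zeta)|\le4(CS^4/R)^k\le4R^{-k/2}\quad\text{for }|x|\le S,\ \ j\le R^{1/2}.$$
For $|x|\le1$, homogeneity in $x$ gives the further factor $S^{-j}=R^{-j/9}$. ∎
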